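\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,a4wide}

\newtheorem{fed}{Definition}[section]
\newtheorem{thm}[fed]{Theorem}
\newtheorem{lemma}[fed]{Lemma}
\newtheorem{prop}[fed]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\wt}{\mathfrak{d}}
\newcommand{\p}{\partial}

\begin{document}
\title{Onis and walls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Albers and Frauenfelder lifted Floer's equation to a negative line bundle and showed that the square of the resulting Rabinowitz Floer map counts certain flow lines, called Onis. We give a simpler proof of this theorem. The flow lines over a Floer cylinder solve a scalar fixed point problem, and the Onis mark the places where its degree jumps. No vortices are counted and nothing is glued in the line bundle.
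\end{abstract}

\maketitle

\section{Introduction}

Floer proved that his boundary operator squares to zero by counting the ends of a one-dimensional moduli space. On a general closed symplectic manifold $M$ there are additional ends, at which holomorphic spheres bubble off. They are usually handled by virtual techniques, see \cite{FO,BX}. Albers and Frauenfelder \cite{AF} took another route. They lifted Floer's equation, by means of a Rabinowitz action functional, to a line bundle $E\to M$ which is so negative that it generically contains no holomorphic spheres. Counting flow lines in $E$ modulo two gives a map $\mathfrak R$ on the Floer chains of $M$. Their main result \cite[Theorem 2.6]{AF} is the identity
$$\mathfrak R^2=\mathfrak O,$$
where $\mathfrak O$ counts \emph{Onis}, the flow lines along which the winding number around the zero section drops from one to zero. Albers and Kang \cite{AK} later used the same type of flow equation for semipositive bundles.

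The proof in \cite{AF}, which is the only one we know, takes place in $E$. It compactifies a moduli space by broken flow lines, and so requires compactness up to breaking and gluing for a nonlocal Morse--Bott problem. An index analysis shows that the unwanted boundary points consist of an Oni and a vortex, that is, a flow line over a constant cylinder. One must then prove that vortices are regular and that their number is odd. The latter is deduced from the vanishing theorem for Rabinowitz Floer homology \cite{CF}, or from finite-dimensional approximation \cite{F1}. A further cobordism shows that $\mathfrak R$ does not depend on the base points chosen on the critical circles.

In this note all these steps are dropped, and the counting is done in $M$. A flow line over a Floer cylinder $v$ is described by one complex function $f$ on $S^2$, which solves a fixed point equation. The Leray--Schauder degree of this equation, with $f(-\infty)\neq0$ prescribed, is a weight $\wt(v)\in\Z_2$. The map $\mathfrak R$ is Floer's operator with each cylinder counted by its weight. Onis are the solutions with $f(-\infty)=0$. On Floer's one-dimensional moduli space the weight vanishes near the bubbling ends, is multiplicative at the broken ends, and jumps by the number of Onis. Adding up the jumps proves the theorem. What used to be a vortex splitting off is now a zero of $f$ passing through $-\infty$, and needs no separate treatment. Apart from standard Floer theory and degree theory we use only an elementary lemma on an ordinary differential equation. No result of \cite{AF} is used.

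Several ingredients have precedents. Reducing vortex equations to an equation of Kazdan--Warner type \cite{KW} goes back to Taubes \cite{T}. The closest earlier work is Frauenfelder's \cite{F2}, where such an equation on $\R$ eliminates the Lagrange multiplier in a symplectization. Diogo and Lisi \cite[Section 7]{DL} describe lifts of holomorphic curves by meromorphic sections. Our two a priori estimates are short versions of the arguments of \cite{CF} and \cite{CFO} invoked in \cite{AF}. The weight and its wall-crossing appear to be new. We do not discuss the conjectures in \cite[Section 4]{AF}.

\section{From Onis to walls}

We follow the conventions of \cite{AF}. Let $(M,\omega)$ be closed with $[\omega]$ integral, let $H\in C^\infty(M\times S^1)$ be nondegenerate, and let $dH_t=\omega(X_H,\cdot)$. The critical points of
$$\A_H([v,\bar v])=-\int\bar v^*\omega-\int_0^1H_t(v)\,dt$$
are the capped periodic orbits. They generate the Novikov-completed $\Z_2$-vector space $CF_*(H)$. Fix a regular circle family $J$ of compatible almost complex structures. A \emph{Floer cylinder} from $c_-$ to $c_+$ is a solution of $\p_sv+J(\p_tv-X_H)=0$ with these limits, and its \emph{index} is $m=\mu_{CZ}(c_-)-\mu_{CZ}(c_+)$. We use the following standard facts, none of which needs semipositivity, see \cite[Lectures 1--3]{S} and \cite[Chapters 6, 8, 9]{AD}.
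\begin{description}
\item[(F1)] Unparametrized nonconstant Floer cylinders form a manifold $\M=\M(c_-,c_+)$ of dimension $m-1$. Along a smooth path $v_x$ of cylinders, $\p_sv$, $\p_xv$ and their derivatives decay exponentially in $s$.
\item[(F2)] If $m\le2$, a sequence in $\M$ with bounded gradients has a subsequence which converges in $\M$ or, if $m=2$, \emph{breaks} into two cylinders $v^1,v^2$ of index one. Breaking means that the gradients are bounded, that after shifts $v_n\to v^1$ and $v_n(\cdot+R_n)\to v^2$ in $C^\infty_{loc}$ with $R_n\to\infty$, and that $v_n$ is uniformly close to periodic orbits far from these two \emph{pieces}.
\item[(F3)] If $m=2$, adding all pairs $(v^1,v^2)$ to $\M$ as boundary points gives a one-dimensional manifold with boundary $\overline\M$, which need not be compact.
\end{description}

Let $p\colon E\to M$ be a hermitian line bundle with connection $\nabla$ whose connection form satisfies $d\alpha=\nu p^*\omega$, where $\nu\in\mathbb N$. Put $\omega_E=d(\pi|u|^2\alpha)+p^*\omega$ and\footnote{The summand $H_t\circ p$ is omitted in \cite{AF}. It is needed to obtain the flow equation \cite[(4)]{AF}, to which all counts refer. Compare \cite[Section 2.1]{AK}.}
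$$\A^\mu_H([u,\bar u],\eta)=-\int\bar u^*\omega_E-\int_0^1(1+\nu\pi|u|^2)H_t(p(u))\,dt-\eta\int_0^1\pi(|u|^2-1)\,dt.$$
Let $B_t$ be a compactly supported family of complex antilinear maps from horizontal to vertical vectors which vanishes over a neighborhood $\U$ of the periodic orbits. It defines almost complex structures $J^B_t=\left(\begin{smallmatrix}i&B_t\\0&J_t\end{smallmatrix}\right)$ on $E$. The associated flow equation for $w=(u,\eta)$ says that the \emph{shadow} $v=p\circ u$ solves Floer's equation and that $u$, as a section of $v^*E$, satisfies
\begin{equation}\label{flow}
D_su+iD_tu-2\pi\eta u+b_v(u)=0,\qquad \eta'=\pi\Big(\int_0^1|u|^2dt-1\Big).
\end{equation}
Here $D=v^*\nabla+2\pi i\nu H_t(v)\,dt$ and $b_v(u)=B_t(u)(\p_tv-X_H)$. Over each $c\in\mathrm{crit}(\A_H)$ there is, for each $k\in\Z$, a circle of critical points of $\A^\mu_H$, given by
$$|u|=1,\qquad D_tu+2\pi i\eta u=0,\qquad \eta=\nu\A_H(c)-k.$$
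The integer $k$ is the winding number of $u$ in a trivialization which extends over the capping. A \emph{flow line of type $(k_-,k_+)$} is a solution converging at $\pm\infty$ to critical points of winding numbers $k_\pm$. We assume:
\begin{description}
\item[(B1)] Each $J^B_t$ is $\omega_E$-tame and has no nonconstant holomorphic spheres.
\item[(B2)] The linearized flow equation is surjective along every flow line.
\end{description}
The hypotheses $J\in\mathcal J^\nu_{\rm reg}$ and $B\in\mathfrak B^T_{\rm reg}(J)$ of \cite{AF} include all our assumptions.

The linearization acts on Sobolev spaces which allow slow exponential growth. Its kernel consists of the bounded solutions, and these converge to tangent vectors of the critical circles. It is triangular, and its horizontal block has index $m$. In the trivializations given by the limit loops, the vertical block has the same asymptotic operator at both ends. If $k_-=k_+$ it is thus homotopic to a translation invariant operator, whose index is the dimension of the critical circle. In general the relative Chern number adds $2(k_+-k_-)$. So the kernel has dimension
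\begin{equation}\label{index}
m+1+2(k_+-k_-).
\end{equation}
For $m\ge1$ it contains $\p_sw\ne0$, whence $k_--k_+\le m/2$. We call a flow line \emph{relevant} if $m\in\{1,2\}$ and $k_-\ge0\ge k_+$. Its type is then $(0,0)$ or, if $m=2$, possibly $(1,0)$ or $(0,-1)$. An \emph{Oni} is a flow line of type $(1,0)$.

A \emph{lift} $\ell$ selects a critical point $\ell(c)$ of winding number zero over each $c$. It is \emph{admissible} if the linearization along flow lines starting at $\ell(c)$ stays surjective on variations which vanish at $-\infty$. Such lifts exist by Sard's theorem, and every $B$-admissible lift of \cite{AF} is one. For $m=1$ let $\varrho(c_-,c_+)\in\Z_2$ count the unparametrized flow lines of type $(0,0)$ which start at $\ell(c_-)$ and end over $c_+$. For $m=2$ let $\varpi(c_-,c_+)\in\Z_2$ count the unparametrized Onis over $\M(c_-,c_+)$. These are the matrix entries of $\mathfrak R\colon CF_*\to CF_{*-1}$ and $\mathfrak O\colon CF_*\to CF_{*-2}$. The Novikov condition is automatic: as $\omega$ is integral, only finitely many critical points of a given index have action in a given bounded interval.

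\begin{thm}[Albers--Frauenfelder]\label{main}
Assume that $J$ is regular and that {\rm(B1)} and {\rm(B2)} hold. Then the counts $\varrho$ and $\varpi$ are finite, $\varrho$ is independent of the admissible lift, and $\mathfrak R^2=\mathfrak O$.
\end{thm}

To construct the weight we first trivialize $v^*E$ holomorphically. In a unitary trivialization compatible with the cappings we have $D=d+2\pi iA$, where
$$dA=\nu|\p_sv|^2\,ds\wedge dt,\qquad \int_0^1A_t\,dt=-\nu\A_H(v(s)).$$
A section $e^{h+i\theta}$ is annihilated by $D_s+iD_t$ if and only if
$$\p_s\theta=-\p_th-2\pi A_s,\qquad \p_t\theta=\p_sh-2\pi A_t.$$
The integrability condition for $\theta$ is
\begin{equation}\label{laplace}
\Delta h=2\pi\nu|\p_sv|^2.
\end{equation}
The function $g=\frac1{2\pi}\log|1-e^{-2\pi(|s|+it)}|$ lies in $W^{1,1}(\R\times S^1)$, decays exponentially, has mean zero on every circle, and satisfies $\Delta g=\delta(s,t)-\delta(s)$. Therefore
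$$h=2\pi\nu\Big(g*|\p_sv|^2-\int_0^s\A_H(v(r))\,dr\Big)$$
solves \eqref{laplace}, and $\theta$ has period zero. A \emph{frame} $\sigma$ of $v$ is a nonzero constant multiple of this section $e^{h+i\theta}$. The formulas, (F1) and dominated convergence give the following.
\begin{description}
\item[(S1)] The Lipschitz constant of $h$ is bounded in terms of $c_\pm$ and $\sup|\p_sv|$. At each end $dh$ converges exponentially to a constant multiple of $ds$, and $\sigma/|\sigma|$ converges to a critical loop $\sigma_\pm$ of winding number zero.
\item[(S2)] If $v_n\to v$ in $C^\infty_{loc}$ with bounded gradients, then frames of $v_n$, rescaled by positive constants, subconverge to a frame of $v$.
\item[(S3)] Along a smooth path $v_x$ there are frames $\sigma_x$ for which $\nabla_x\sigma/\sigma$ is bounded and $x\mapsto\log|\sigma_x/\sigma_0|$ is a smooth path of bounded functions.
\end{description}

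Write $z=s+it$ and $\bar\p=\p_s+i\p_t$. The substitution
\begin{equation}\label{subst}
u=e^{\lambda(s)}f(s,t)\,\sigma,\qquad \eta=\lambda'/2\pi
\end{equation}
turns \eqref{flow} into
\begin{equation}\label{split}
\bar\p f=-\frac{b_v(e^\lambda f\sigma)}{e^\lambda\sigma},\qquad
\lambda''=2\pi^2(We^{2\lambda}-1),\quad\text{where } W(s)=\int_0^1|f\sigma|^2dt.
\end{equation}
The second equation determines $\lambda$ by Lemma~\ref{kw}. To turn the first into a fixed point problem, choose $K=[-T,T]\times S^1$ such that $v$ maps the complement of $K$ into $\U$. Let $X=L^\infty(K,\C)$, and let $G(z)=(1-e^{-2\pi z})^{-1}$ be the Cauchy kernel of the cylinder. By Liouville's theorem, the bounded functions $f$ with $\bar\p f\in X$ are precisely
$$f=a+G*\beta,\qquad (a,\beta)\in\C\times X.$$
Such an $f$ is H\"older continuous and satisfies $\bar\p f=\beta$. It extends holomorphically to the ends, with $f(-\infty)=a$ and $f(+\infty)=a+\int\beta$. These values are also its means over the circles to the left and to the right of $K$.

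Let $\Omega\subset\C\times X$ be the open set on which $f$ vanishes at most to first order at each end. By Parseval's identity, $\int|f|^2dt$ is comparable to $|f(\pm\infty)|^2+e^{-4\pi|s|}$ for $\pm s\ge T+1$, locally uniformly on $\Omega$. The logarithm of this expression is $4\pi$-Lipschitz. In view of (S1), $W$ is controlled in the sense of the appendix, with a locally uniform constant. Hence Lemma~\ref{kw} provides a unique Lipschitz solution $\lambda=\lambda_W$, and we set
$$N\colon\Omega\to X,\qquad N(a,\beta)=-\frac{b_v(e^\lambda f\sigma)}{e^\lambda\sigma}.$$
By Lemma~\ref{kw}(iii), $N$ is continuous, also in $(v,\sigma)$. It is locally compact, since its values are locally bounded in a H\"older norm. Multiplying $(a,\beta)$ by $r>0$ replaces $\lambda$ by $\lambda-\log r$ and $N$ by $rN$, and does not change \eqref{subst}. Multiplying $\sigma$ by $r$ does not change $N$. We call $(a,\beta)$ \emph{normalized} if $\lambda(0)=0$.

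\begin{prop}\label{corr}
Let $v$ be a Floer cylinder of index one or two.
\begin{description}
\item[(i)] A solution of \eqref{flow} is a flow line if $\eta$ is bounded and $u$ grows at most exponentially.
\item[(ii)] Formula \eqref{subst} is a bijection from the normalized solutions of $\beta=N(a,\beta)$ in $\Omega$ to the relevant flow lines over $v$. The orders of $f$ at $-\infty$ and $+\infty$ are $k_-$ and $-k_+$. If $a\neq0$, the flow line starts at $(a/|a|)\sigma_-$. If $a=0$, it is an Oni.
\end{description}
\end{prop}

\begin{prop}\label{compact}
Let $w_n$ be relevant flow lines with shadows $v_n$ from $c_-$ to $c_+$.
\begin{description}
\item[(i)] The gradients of the $v_n$ are uniformly bounded.
\item[(ii)] If $v_n$ converges to a cylinder from $c_-$ to $c_+$, then $w_n$ subconverges in $C^\infty_{loc}$ to a relevant flow line.
\item[(iii)] If $v_n$ breaks, then $w_n$ is of type $(0,0)$ for large $n$, and on each piece it subconverges to a flow line of type $(0,0)$.
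\end{description}
\end{prop}

When flow lines and frames converge, so do the normalized functions $f$, their derivatives $\beta$ and their means $a$. Thus (ii) says that \emph{over a compact family of framed cylinders the normalized solutions form a compact set}.

We recall the Leray--Schauder degree modulo two, see \cite[Section 8]{D} and \cite{GD}. It is defined for a map $F$ on an open subset of a real Banach space whenever $\mathrm{id}-F$ is continuous and locally compact and $F^{-1}(0)$ is compact.
\begin{description}
\item[(D1)] It depends only on $F$ near $F^{-1}(0)$. If all zeros are nondegenerate, it is their number.
\item[(D2)] It is locally constant in a family $F_q$ over a metric space, provided that $\mathrm{id}-F_q$ is jointly continuous and locally compact on an open set and the zero set is proper over the parameter space.
\item[(D3)] If $\mathrm{id}-F$ takes values in a closed subspace, one may restrict to that subspace.
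\item[(D4)] If $F(y_1,y_2)=(F_1(y_1),F_2(y_1,y_2))$ and $F_1$ has finitely many zeros, all nondegenerate, then $\deg F=\sum_{F_1(y_1)=0}\deg F_2(y_1,\cdot)$.
\end{description}
Here (D2) is homotopy invariance applied to the segment between nearby members of the family, and (D4) is the product formula after freezing $y_1$ near each zero of $F_1$.

\begin{fed}
Let $v$ be a Floer cylinder of index one or two over which there is no Oni. Its \emph{weight} is
$$\wt(v)=\deg\big(\beta\mapsto\beta-N(a,\beta)\big)\in\Z_2,\qquad a\in\C\setminus\{0\}.$$
\end{fed}

As there is no Oni, $a$ does not vanish on the compact set of normalized solutions. By rescaling, the set of all solutions is proper over $\C\setminus\{0\}$. So the degree is defined, and it is independent of $a$ by (D2). A change of frame only rotates $(a,\beta)$, and enlarging $K$ is harmless by (D3). Hence $\wt(v)$ depends only on the point $v\in\M$.

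\begin{prop}\label{weight}
The weight has the following properties.
\begin{description}
\item[(i)] Let $v$ have index one and let $\ell$ be admissible. The number of flow lines of type $(0,0)$ over $v$ which start at $\ell(c_-)$ is finite and equals $\wt(v)$ modulo two.
\item[(ii)] Let $m=2$ and let $v_x$, $x\in[-1,1]$, be an embedded arc in $\M$. There are finitely many Onis over it. If none lies over an endpoint, their number is $\wt(v_{-1})+\wt(v_1)$ modulo two.
\item[(iii)] If $v_n$ breaks into $(v^1,v^2)$, then for large $n$ there is no Oni over $v_n$, and $\wt(v_n)=\wt(v^1)\wt(v^2)$.
\end{description}
\end{prop}

\section{Proofs}

\subsection{Proof of Theorem~\ref{main}}

By Proposition~\ref{compact}(i) and (F2), the shadows of the relevant flow lines from $c_-$ to $c_+$ lie in a finite subset of $\M$ if $m=1$, and in a compact subset of $\overline\M$ if $m=2$. Outside this subset the weight vanishes. For $m=1$, Proposition~\ref{weight}(i) shows that the count is finite and that
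$$\varrho(c_-,c_+)=\sum_{v\in\M(c_-,c_+)}\wt(v).$$
The right-hand side does not involve $\ell$.

Let $m=2$. By Proposition~\ref{weight}(ii) and (iii) there are finitely many Onis. Extend $\wt$ to $\p\overline\M$ by $\wt(v^1,v^2)=\wt(v^1)\wt(v^2)$. By the same two statements, $\wt$ is a compactly supported function on the one-dimensional manifold $\overline\M$ which is locally constant except at finitely many interior points. At each of these it jumps by the number of Onis over that point. Modulo two, the sum of the boundary values of such a function equals the sum of its jumps. Hence
$$\sum_c\varrho(c_-,c)\varrho(c,c_+)=\sum_{(v^1,v^2)\in\p\overline\M}\wt(v^1)\wt(v^2)=\varpi(c_-,c_+).\eqno\square$$

\subsection{Proof of Proposition~\ref{weight}}

(i) Choose the frame with $\sigma_-=\ell(c_-)$. By Proposition~\ref{corr} the flow lines in question are the zeros of $\beta\mapsto\beta-N(1,\beta)$. These form a compact set, and they are nondegenerate by Lemma~\ref{nondeg}(a) below. Now apply (D1).

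\medskip
(ii) Choose frames as in (S3) and one $K$ for the whole arc. For $x\in[-1,1]$ and real $a\ge0$ put
$$F(x,a,\beta)=\big(\lambda(0),\,\beta-N_x(a,\beta)\big)\in\R\times X.$$
The zero set of $F$ is compact, so it lies in $\{a<a_*\}$ for some $a_*$. The zeros with $a=0$ are the Onis. They are nondegenerate zeros of $F|_{a=0}$ by Lemma~\ref{nondeg}(b), and hence finite in number.

Assume that there is no Oni over $x=\pm1$. Let $\gamma$ be a path from $(-1,0)$ to $(1,0)$ in the rectangle $[-1,1]\times[0,a_*]$. By (D2) the degree of $(y,\beta)\mapsto F(\gamma(y),\beta)$ does not depend on $\gamma$. For the bottom edge it is the number of Onis. For the path along the other three edges it is the sum of the degrees of $F(\pm1,\cdot,\cdot)$ on $\{a>0\}$. To compute these, replace the first component of $F$ by
$$(1-\tau)\lambda(0)-\tau\log a,\qquad\tau\in[0,1].$$
This expression decreases by $\log r$ when $(a,\beta)$ is multiplied by $r$. It therefore vanishes exactly once on each ray of solutions, and the zero set of the homotopy is compact. At $\tau=1$ the degree is $\wt(v_{\pm1})$ by (D4).

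\medskip
(iii) The absence of Onis follows from Proposition~\ref{compact}(iii). It suffices to prove the formula along a subsequence. Take $K$ so large that $v_n$ maps the complement of $K\cup(K+R_n)$ into $\U$ for large $n$. By (D3) we may write the unknown as $\beta^1+\beta^2(\cdot-R_n)$ with $(\beta^1,\beta^2)\in X\times X$. By (S2) we may assume that the frames, rescaled on each piece, converge to frames $\sigma^1$ and $\sigma^2$. After a rotation, $\sigma^1_-=\ell(c_-)$ for an admissible lift $\ell$.

Put $a=1$. Outside the two annuli, the mean of $f_n$ over a circle takes the three values
$$1,\qquad a'=1+\textstyle\int\beta^1,\qquad a''=a'+\int\beta^2.$$
On the two pieces $f_n$ converges to $1+G*\beta^1$ and $a'+G*\beta^2$. Consider the open set $\Omega'=\{a'a''\ne0\}$. There $f_n$ is bounded, and $\int|f_n|^2dt\ge\min\{1,|a'|^2,|a''|^2\}$ outside the two annuli. So $W_n$ is controlled, uniformly in $n$ and locally uniformly on $\Omega'$. By Lemma~\ref{kw}(iii), applied on each piece, the maps $F_n=\mathrm{id}-N_n(1,\cdot)$ and
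$$F_\infty(\beta^1,\beta^2)=\big(\beta^1-N^1(1,\beta^1),\ \beta^2-N^2(a',\beta^2)\big)$$
form a continuous family on $\Omega'$ over $\mathbb N\cup\{\infty\}$. It is locally compact by the same H\"older bound as before.

To check properness, take any zeros of the maps $F_n$, with $n\to\infty$, whether or not they lie in $\Omega'$. By Proposition~\ref{compact}(iii), along a subsequence there are $r^1_n,r^2_n>0$ such that $r^j_nf_n$ converges on the $j$-th piece to a function which is nonzero at both ends. Taking means over circles, we see that $r^1_n$, $r^1_na'_n$, $r^2_na'_n$ and $r^2_na''_n$ have nonzero limits. Hence $r_n^1$ and $r_n^2$ have positive limits, and the zeros converge to a point of $\Omega'$.

By (D1) and (D2) we get $\wt(v_n)=\deg F_\infty$ for large $n$. The second component of $F_\infty$ has degree $\wt(v^2)$ for every $a'\neq0$. Lemma~\ref{nondeg}(a) and (D4) now give $\deg F_\infty=\wt(v^1)\wt(v^2)$. \hfill$\square$

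\medskip
The following lemma, used above, translates (B2) into the fixed point picture.

\begin{lemma}\label{nondeg}
The zeros of the following maps are nondegenerate.
\begin{description}
\item[(a)] $\beta\mapsto\beta-N(1,\beta)$, if $m=1$ and $\sigma_-=\ell(c_-)$ for an admissible lift $\ell$.
\item[(b)] $(x,\beta)\mapsto F(x,0,\beta)$.
\end{description}
\end{lemma}

\begin{proof}
Fix a zero, with functions $f_0,\lambda_0$ and flow line $w=(u,\eta)$. Its type is $(0,0)$ in case (a) and $(1,0)$ in case (b). A variation $\hat\beta$ changes $f$ by $\hat f=G*\hat\beta$, which is bounded and is $O(e^{2\pi s})$ at $-\infty$. Thus $|\hat f/f_0|\le C\|\hat\beta\|$ near both ends. Together with (S3) this shows that $We^{2\lambda_0}\in C^0_b(\R)$ depends smoothly on $(x,\beta)$. By Lemma~\ref{kw}(iv), so does $\lambda-\lambda_0\in C^2_b(\R)$. Hence both maps are differentiable. Their derivatives are compact perturbations of the identity, so we only have to prove injectivity.

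Let $(\hat x,\hat\beta)$ lie in the kernel, where $\hat x$ is absent in case (a). Differentiating \eqref{subst} gives a bounded solution $\hat w=(\hat u,\hat\eta)$ of the linearized flow equation with horizontal part $\hat x\,\p_xv$. In case (b) the bounded solutions form a line by \eqref{index}. In case (a), $\hat u/u=\hat\lambda+\hat f/f_0$ is asymptotically real at $-\infty$, whereas the critical circle is tangent to $iu$. So $\hat w$ vanishes at $-\infty$, and such solutions form a line by \eqref{index} and admissibility.

In both cases $\hat w$ is therefore a multiple of $\p_sw$. Since $\p_sv$ is nonzero and independent of $\p_xv$, we get $\hat w=0$ and $\hat x=0$. Thus $\hat\lambda$ is constant and $\hat f=-\hat\lambda f_0$. The constant is zero, in case (a) because $\hat f(-\infty)=0\ne f_0(-\infty)$, and in case (b) because $\hat\lambda(0)=0$. Hence $\hat\beta=\bar\p\hat f=0$.
\end{proof}

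\subsection{Proof of Proposition~\ref{corr}}

(i) Define $\lambda$ and $f$ by \eqref{subst} and $\lambda(0)=0$. Then $\lambda$ is Lipschitz, and $f$ is holomorphic outside $K$ and grows at most exponentially. It does not vanish identically on an end, for there we would have $\eta'=-\pi$. Hence
$$f=e^{2\pi k_\pm z}(\kappa_\pm+o(1))\quad\text{as } s\to\pm\infty,\qquad k_\pm\in\Z,\quad\kappa_\pm\ne0.$$
By (S1), $W$ is controlled, and as $s_0\to\pm\infty$ the functions $W(s_0+s)/W(s_0)$ converge to exponentials $e^{q_\pm s}$. The Lipschitz solution belonging to $e^{qs}$ is $-qs/2$. Lemma~\ref{kw}(iii) shows that $We^{2\lambda}\to1$ and that $\eta$ converges. Consequently $u$ converges to the critical loops $(\kappa_\pm/|\kappa_\pm|)e^{2\pi ik_\pm t}\sigma_\pm$, whose winding numbers are $k_\pm$.

(ii) By the expansion just found, the function $f$ of a relevant flow line is bounded and of order at most one at each end. Its $\lambda$ equals $\lambda_W$ by uniqueness. So \eqref{split} gives $\beta=N(a,\beta)$. Conversely, a solution of this equation is smooth by elliptic regularity and defines a flow line by (i). Its type and its starting point are read off from the expansion. If $a=0$, then $k_-=1$, and \eqref{index} forces $k_+=0$. \hfill$\square$

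\subsection{Proof of Proposition~\ref{compact}}

Let $w=(u,\eta)$ be a relevant flow line. All constants depend only on $c_\pm$, and $\|\cdot\|$ denotes the norm of $L^2(S^1)$.

\emph{The multiplier.} Put $\zeta=D_tu+2\pi i\eta u$, the vertical part of $J^B\p_su$. Stokes' theorem gives
\begin{equation}\label{action}
\A^\mu_H(w)=\A_H(v)+\pi\eta-\frac12\int_0^1\langle iu,\zeta\rangle\,dt.
\end{equation}
Both $\A^\mu_H(w)$ and $\A_H(v)$ decrease in $s$. They are uniformly bounded because $|k_\pm|\le1$. Since $J^B$ is tame and $B$ has compact support, the energy identity yields
$$\int_\R\big(\|\p_su\|^2+\|\zeta\|^2+|\eta'|^2\big)\,ds\le C.$$
So every unit interval contains a point at which $\|\zeta\|$ and $|\eta'|$ are at most $\sqrt C$. At this point $\|u\|^2=1+\eta'/\pi$ is bounded as well, and \eqref{action} bounds $\eta$. As $\eta$ varies by at most $\sqrt C$ on the interval, it is uniformly bounded.

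\emph{The section.} Choose $r\ge1$ such that $B$ vanishes on $\{|u|\ge r\}$. Where $|u|>r$ the function $f$ is holomorphic and nonzero, so \eqref{subst} and \eqref{laplace} give
$$\Delta\log|u|=2\pi\eta'+2\pi\nu|\p_sv|^2\ge-2\pi^2.$$
Therefore $\log\max\{|u|,r\}+\pi^2(s-s_0)^2$ is subharmonic. The integral of $|u|^2$ over $|s-s_0|\le\frac12$ equals $1+\frac1\pi\big(\eta(s_0+\frac12)-\eta(s_0-\frac12)\big)$, which is bounded. The mean value inequality on discs of radius $\frac12$ bounds $|u|$.

\emph{The derivatives.} If the gradients were unbounded, rescaling and removal of singularities \cite[Chapter 4]{MS} would produce a nonconstant $J^B_t$-holomorphic sphere, contrary to (B1). This proves (i), and elliptic regularity bounds all higher derivatives.

\emph{The limits.} In (ii) and (iii) the $w_n$ now subconverge on each piece, and the limits are flow lines by Proposition~\ref{corr}(i). On any annulus which $v_n$ maps into $\U$, the function $f_n$ is holomorphic. By the argument principle the winding number of $u_n(s,\cdot)$ is nondecreasing in $s$ there. In case (ii) the limit $w$ thus satisfies $k_-(w)\ge k_-(w_n)\ge0$ and $k_+(w)\le k_+(w_n)\le0$. In case (iii) the limits $w^1$ and $w^2$ satisfy
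$$0\le k_-(w_n)\le k_-(w^1)\le k_+(w^1)\le k_-(w^2)\le k_+(w^2)\le k_+(w_n)\le0,$$
where $k_-(w^j)\le k_+(w^j)$ is \eqref{index} for $m=1$. So all these numbers vanish. \hfill$\square$

\appendix

\section{A Kazdan--Warner equation}

A continuous function $W\ge0$ on $\R$ is \emph{$C$-controlled} if there is a $C$-Lipschitz function $\phi$ such that $We^{2\phi}\le C$ everywhere and $We^{2\phi}\ge1/C$ outside two intervals of length $C$. This condition is invariant under translation and under multiplication by positive constants. We consider
\begin{equation}\label{ode}
\lambda''=2\pi^2(We^{2\lambda}-1).
\end{equation}

\begin{lemma}\label{kw}
Let $W$ be $C$-controlled.
\begin{description}
\item[(i)] Equation \eqref{ode} has at most one Lipschitz solution.
\item[(ii)] It has such a solution $\lambda_W$, whose Lipschitz constant is bounded in terms of $C$.
\item[(iii)] If $C$-controlled functions $W_n$ converge locally uniformly to $W$, then $\lambda_{W_n}\to\lambda_W$ in $C^1_{loc}$.
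\item[(iv)] Let $\lambda_0=\lambda_{W_0}$ and assume that $V_0=W_0e^{2\lambda_0}$ tends to $1$ at both ends. Then $\lambda_W-\lambda_0\in C^2_b(\R)$ is a smooth function of $V=We^{2\lambda_0}\in C^0_b(\R)$ near $V_0$.
\end{description}
\end{lemma}

\begin{proof}
(i) Suppose that the difference $\xi=\lambda_1-\lambda_2$ of two Lipschitz solutions satisfies $\xi(s_0)=\varepsilon>0$. After reflecting $s$ we may assume $\xi'(s_0)\ge0$. We have
$$\xi''=(e^{2\xi}-1)(\lambda_2''+2\pi^2),\qquad \lambda_2''+2\pi^2\ge0.$$
So $\xi$ is convex where it is positive, and $\xi\ge\varepsilon$ on $[s_0,\infty)$. Integrating $\xi''\ge(e^{2\varepsilon}-1)(\lambda_2''+2\pi^2)$ shows that $\xi'$ is unbounded, a contradiction.

(ii) All bounds depend only on $C$. Mollifying $\phi$ on a large scale changes it by a bounded amount and achieves $|\phi''|\le\pi^2$. Choose $\psi\ge0$, bounded in $C^2$, with $\psi''\le-3\pi^2$ on the two exceptional intervals. For a large constant $L$, the function $\phi-L$ is a subsolution, since $We^{2\phi-2L}\le\frac12$. The function $\phi+\psi+L$ is a supersolution: on the two intervals its second derivative is at most $-2\pi^2$, and elsewhere the right-hand side of \eqref{ode} is large. The method of sub- and supersolutions gives a solution between them on each $[-n,n]$, and in the limit on $\R$. Both $\lambda-\phi$ and its second derivative are bounded, hence so is $\lambda'$.

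(iii) The functions $\lambda_n=\lambda_{W_n}$ are uniformly Lipschitz. Integrating \eqref{ode} shows that $\int_{-L}^LW_ne^{2\lambda_n}ds-2L$ is bounded independently of $n$ and $L$. For one large $L$ this bounds $\lambda_n(0)$ from both sides. So every subsequence has a further subsequence converging in $C^1_{loc}$ to a Lipschitz solution, which is $\lambda_W$ by (i).

(iv) The difference $\xi=\lambda-\lambda_0$ solves $\xi''=2\pi^2(Ve^{2\xi}-V_0)$. The linearization $\xi\mapsto\xi''-4\pi^2V_0\xi$ is a compact perturbation of the isomorphism $\p_s^2-4\pi^2\colon C^2_b\to C^0_b$. If $\xi$ lies in its kernel, then $\xi^2$ is convex and bounded, hence constant, and so $\xi=0$. The implicit function theorem and (i) finish the proof.
\end{proof}

\end{document}
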